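\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\nolinebreak\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Measurement in General Probabilistic Theories: \\ A Sum Rule for Objective Events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simonius showed, from properties of probabilities alone, that an objective event arises when two independently readable channels of a measurement discriminate perfectly between two states. Here the hypothesis of discrimination is removed and all readings are treated at once. The object may have any convex state space of dimension $D$, and the $n$ channels may be of any size. One classical record then reproduces the statistics of every reading of every channel, with errors whose sum over the channels, relative to a given reference state, is at most $3(D+1)$. This order is optimal. A bound uniform in the state costs at most a further squared logarithm of the dimension. Perfectly discriminated events have simultaneous values as soon as each is recorded on $D$ channels, while $D-1$ channels do not suffice. Finally, state reduction with respect to one record holds with mean error $O(D^2\ln n/n)$. The best earlier bound for general state spaces was of order $n^{-1/2}$ and required permutation symmetry.
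\\ \\ PACS numbers 03.65.Ta, 03.65.Yz, 03.67.-a
\end{abstract}

\section{Introduction.}
Why different observers of one object find the same facts is an old question, usually discussed in Hilbert space. Simonius \cite{Sim} gave an answer which uses only probabilities. He regarded as a measurement any process that spreads information about an object over channels which can be read without mutual disturbance. His main result is that two such readings necessarily agree, and thus define an objective event, if both discriminate perfectly between two states and the object starts in a superposition of these states.

This leaves two questions. The result says nothing about measurements which discriminate imperfectly or not at all. It also treats one pair of states at a time, so it does not tell whether events belonging to different pairs have values together. Both questions are answered here for arbitrary state spaces of finite dimension. {\em In any measurement the statistics of all single readings derive from one classical record, up to errors whose sum over the channels is bounded by a multiple of the dimension of the object's state space.}

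Within quantum theory the first question belongs to quantum Darwinism \cite{OPZ}. Brand\~ao, Piani and Horodecki \cite{BPH} proved that most outputs of any quantum evolution depend on the input essentially through one fixed observation. Qi and Ranard \cite{QR} reduced the number of exceptions at accuracy $\epsilon$ to order $\epsilon^{-2}$, which amounts to a mean error of order $n^{-1/2}$ for $n$ outputs. The order $1/n$ was obtained for symmetric quantum outputs, with a constant depending on their dimension \cite{CD}. For general theories, refs.~\cite{Sca,Bal,Pod,Ume} study ideal records, or agreement about an observable given in advance. The closest quantitative result is the de Finetti theorem of Zeiss, Ko{\ss}mann, Schwonnek and Pl\'avala \cite{Zei}. It has error $c/\sqrt n$, requires permutation symmetry, and its constant depends on the channels as well as on the object. The second question is related to orthogonality broadcasting \cite{Geo}, studied for two quantum receivers. It has the familiar answer ``yes'' if there are as many identical channels as readings \cite{MAG}.

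The results below need neither symmetry nor a bound on the number of readings or the size of the channels. Theorem~\ref{tjoint} gives the exact redundancy at which events become jointly objective. Theorem~\ref{tsum}, the main result, is the sum rule. Theorem~\ref{tred} gives state reduction with only $O(\epsilon^{-1}\ln\epsilon^{-1})$ exceptional channels. No collapse of the total state is assumed or derived.

Conditioning on randomly chosen readings is an idea taken from refs.~\cite{BH,BPH}. Their entropy estimate, which produces the square root, is replaced by a martingale estimate whose tools come from learning theory. These are offset processes \cite{LRS}, perturbed maximization \cite{KV}, its multiplicative stability \cite{Abe}, and the noise distribution of ref.~\cite{HT}.

Sections 2--4 contain the definitions. Discriminating measurements are treated in section 5, together with an example which gives the lower bounds. The sum rule is proved in section 6 and state reduction in section 7. The remaining sections compare the results with earlier ones and state their limits.

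\section{General Probabilistic Framework.}
The states of the object form a compact convex set $\cal S$ of dimension $D\ge1$. Let $V$ be the space of affine functions on $\cal S$, of dimension
\[ N=D+1 , \]
and write $(A,X)$ for the value of $A\in V$ at $X$. This extends to the pairing of $V$ with its dual $V^*\supset\cal S$. In $V$, $A\ge0$ means that $A$ is nonnegative on $\cal S$. In $V^*$, $W\ge0$ means that $W$ is a nonnegative multiple of a state. The two cones are dual to each other.

With $I$ the constant function $1$, an {\em observable} is an element $0\le A\le I$. A {\em test} is a finite family $G=(G_z)$ of observables with sum $I$. For a quantum system with $d$ levels, $N=d^2$ and tests are POVMs.

A {\em reference state} $X_0$ is any point of the relative interior of $\cal S$. The set
\[ K=\{y\in V:\ y\ge0,\ (y,X_0)=1\} \]
is compact and convex and spans $V$. By duality of the cones,
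\[ \max_{y\in K}(y,W)=\min\{t: W\le tX_0\}. \]

One geometric constant will be needed. Let $X_0$ be the centroid of $\cal S$, let $U$ be uniformly distributed on $\cal S$, and let $\gamma$ be the gauge of ${\cal S}-X_0$. Put
\begin{equation}\label{kappa}
\kappa=\E\min\{t:U\le tX_0\}=1+\E\,\gamma(X_0-U).
\end{equation}
If $\cal S$ is centrally symmetric, in particular if $D=1$, then $\kappa\le2$. In general
\begin{equation}\label{kbound}
\kappa\le C\ln^2N
\end{equation}
with a universal constant $C$. Indeed, Bizeul and Klartag \cite[Theorem 1.5, Corollary 1.6]{BK} prove that, for $D\ge2$, the mean of any gauge under an isotropic log-concave law on $\mathbb R^D$ equals its mean under the standard Gaussian law up to a factor $O(\ln D)$ in either direction. Apply this in isotropic coordinates to $X_0-U$ and to $U-X_0$, and use $\gamma(U-X_0)\le1$.

The minimax theorem \cite{Fan} will be used in the following form. Let a function be affine in each of two variables ranging over convex sets. If the first set is compact and the function is continuous in the first variable, then the minimum over the first and the supremum over the second may be interchanged.

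\section{Discrimination and Simulation.}
A test {\em discriminates} the pair $(X_1,X_2)$ {\em with error $\eta$} if some set of outcomes has probabilities $1-\eta_1$ in $X_1$ and $\eta_2$ in $X_2$, where $\eta_1+\eta_2\le\eta$. If no error is mentioned, $\eta=0$ is meant. Following ref.~\cite{Sim}, $X$ is a {\em superposition} of $X_1$ and $X_2$ with weights $\lambda_1,\lambda_2$ if $(A,X)=\lambda_1(A,X_1)$ for all observables vanishing on $X_2$, and likewise with the indices exchanged.

Two tests $F,F'$ with the same outcomes are compared by
\begin{equation}\label{tau}
\tau_X(F,F')=\max\Big\{\sum_k(F_k-F'_k,W_k):\ 0\le W_k\le X\Big\}.
\end{equation}
This controls not only the state $X$ but every way of preparing it as a mixture. If $X=\sum_jp_jX_j$, then
\begin{equation}\label{mix}
\tau_X(F,F')\ge\sum_jp_j\,\tfrac12\sum_k|(F_k-F'_k,X_j)| .
\end{equation}
To see this, take for $W_k$ the sum of those $p_jX_j$ on which $F_k-F'_k$ is positive. In quantum theory $\max_X\tau_X$ is half the diamond distance of the two tests.

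If the outcome $z$ of a test $G$ is processed classically with conditional probabilities $q(k|z)$, the result is the test
\[ (qG)_k=\sum_zq(k|z)G_z . \]
Any number of tests of this form can be performed together, since they all derive from the one record $z$.

\section{Measurements.}
A measurement has channels $\mu=1,\dots,n$. Each channel has an arbitrary nonempty set of {\em readings}, and each reading has finitely many outcomes. The {\em defining properties} are:

\medskip\noindent
{[P]} For every choice $a_1,\dots,a_n$ of one reading per channel, the joint outcomes $k_1,\dots,k_n$ have probabilities $(F^{a_1\dots a_n}_{k_1\dots k_n},X)$, where $F^{a_1\dots a_n}$ is a test.

\noindent
{[S]} Separability, or no-signalling: the sum of $F^{a_1\dots a_n}_{k_1\dots k_n}$ over $k_\mu$ does not depend on $a_\mu$.

\medskip\noindent
These conditions follow from those of ref.~\cite{Sim}, where readings have two outcomes. No structure of the channels is assumed before section 7.

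By [S], readings of any subset of the channels define a test. The test of a single reading $a$ is denoted by $F^a$. A channel discriminates a pair if one of its tests $F^a$ does. If $y$ is the observable of a partial list of outcomes, then a reading of a further channel splits $y$ into a sum of observables.

A {\em read-out} is a procedure which reads channels one after the other, each at most once. Its choices may depend on earlier outcomes and on finitely many tosses of arbitrarily biased coins. It defines a test $G$ whose outcome $z$ is the complete record. The errors with which this record accounts for channel $\mu$ are
\begin{equation}\label{delta}
\delta^0_\mu(G)=\sup_a\min_q\tau_{X_0}(F^a,qG),\qquad
\delta_\mu(G)=\sup_a\min_q\max_{X\in\cal S}\tau_X(F^a,qG),
\end{equation}
where $a$ runs over all readings of that channel. Clearly $\delta^0_\mu\le\delta_\mu$.

\section{Discriminating Measurements.}
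For a single pair of states two discriminating channels give an objective event \cite{Sim}. For many pairs at once the decisive number is $D$.

\begin{thm}[Joint objectivity]\label{tjoint}
Consider any family of pairs $\pi=(X_1,X_2)$, each discriminated by at least $D$ channels. There is a read-out, using at most $D$ channels in each trial, whose record assigns values $e_\pi(z)\in\{0,1\}$ to all pairs simultaneously, with the following property. In every superposition of $X_1$ and $X_2$, the event $e_\pi=1$ has probability $\lambda_1$, and $e_\pi$ agrees with certainty with any discriminating reading of a channel left unread.
\end{thm}
{\em Proof: }
Let $y$ be the observable of the record obtained so far, initially $I$. Call a pair {\em open} if $y$ is positive on both its states. As long as some pair is open and fewer than $D$ channels have been read, make a discriminating reading for such a pair on an unread channel. There is one by hypothesis.

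Let $Z(y)\subset V^*$ be the span of the states on which $y$ vanishes. After a reading, the new observable is at most $y$. It also vanishes on one state of the chosen pair, and this state is not in $Z(y)$. So each reading raises $\dim Z$ by at least one.

Suppose that open pairs remain after $D-1$ readings. The elements of $V$ vanishing on $Z(y)$ then form a space $P$ of dimension at most $2$. For any open pair, a discriminating reading of an unread channel splits $y=y'+y''$, where $y',y''\ge0$ lie in $P$ and
\[ (y',X_2)=(y'',X_1)=0,\qquad (y',X_1)>0,\qquad (y'',X_2)>0 . \]
Thus $y',y''$ is a basis of $P$. Evaluation on $X_1$ and $X_2$ shows that the positive elements of $P$ are exactly the nonnegative combinations of $y'$ and $y''$. Hence $y'+y''$ is the unique decomposition of $y$ along the two edges of this cone, and it is the same for all open pairs. The $D$-th reading therefore closes all of them.

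Put $e_\pi(z)=1$ if $(G_z,X_1)>0$, and $e_\pi(z)=0$ otherwise. The observable of $e_\pi=1$ equals $1$ on $X_1$ and $0$ on $X_2$, hence $\lambda_1$ on a superposition. The observable of a disagreement with a further discriminating reading vanishes on both states, hence on every superposition. This last step is the argument of ref.~\cite{Sim}.
\qed

The following example limits both this theorem and the sum rule.

\begin{prop}[Objective events without joint values]\label{pex}
For $1\le n<D$ there are a centrally symmetric $\cal S$ of dimension $D$, a measurement with $n$ channels, and $D$ pairs of states with the following properties. Every channel discriminates every pair, but no test discriminates all the pairs. With $X_0$ the centre of $\cal S$, every test $G$ has
\begin{equation}\label{lower}
\delta^0_\mu(G)\ge\tfrac12\left(1-n/D\right)\qquad(\mu=1,\dots,n).
\end{equation}
\end{prop}
{\em Proof: }
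Let $\cal S$ consist of the $x\in\mathbb R^D$ with $\sum_{i\in J}|x_i|\le1$ for all index sets $J$ of size at most $n$. Each channel has readings $i=1,\dots,D$ with outcomes $\pm1$. Let $J$ be the set of readings chosen on the $n$ channels. Equal readings give equal outcomes, and the outcomes $(s_i)_{i\in J}$ have probability
\[ 2^{-|J|}\Big(1+\sum_{i\in J}s_ix_i\Big)\ge0 . \]
Summing over the outcome of one channel gives the same formula for the other channels, so [P] and [S] hold. Reading $i$ discriminates the $i$-th unit vector $X_i^+$ from its negative $X_i^-$.

Write an arbitrary test as $(G_z,x)=c_z+\sum_ib_{zi}x_i$, with $\sum_zc_z=1$. All vectors with entries $\pm1/n$ are states, so $\sum_i|b_{zi}|\le nc_z$. Hence $\sum_z|b_{zi}|\le n/D$ for some $i$. This sum is the total variation distance between the laws of $z$ in $X_i^+$ and in $X_i^-$, so $G$ does not discriminate this pair. For any $q$, the total variation errors of $qG$ as a substitute for reading $i$ add up to at least $1-n/D$ in these two states. Since $X_0=\frac12(X_i^++X_i^-)$, eq.~(\ref{mix}) gives eq.~(\ref{lower}).
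\qed

With $n=D-1$ this shows that the number $D$ in theorem~\ref{tjoint} cannot be lowered. For $n\ge2$ each of the $D$ events is objective in the sense of ref.~\cite{Sim}. Objectivity of each event therefore does not imply objectivity of their totality.

\section{Objective Events without Discrimination.}
From here on nothing is assumed about what the channels can discriminate.

\begin{thm}[Sum rule]\label{tsum}
Consider any measurement.\\
(a) For every reference state there is a read-out $G$ with
\begin{equation}\label{suma}
\sum_{\mu=1}^n\delta^0_\mu(G)\le3N .
\end{equation}
(b) There is a read-out $G$ with
\begin{equation}\label{sumb}
\sum_{\mu=1}^n\delta_\mu(G)\le5\kappa N .
\end{equation}
(c) For $D\ge2$ and $n\ge\lfloor D/2\rfloor$ there is a measurement, with $\kappa\le2$ and $X_0$ the centroid, for which both sums are at least $D/9$ for every test $G$.
\end{thm}
The proof needs an exchange of quantifiers. Call {\em witness} a function $h-\sum_zf(G_z)$ of the read-out, where $h$ is a number and $f$ is positively homogeneous on the positive cone of $V$.

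\begin{lem}[One read-out for all witnesses]\label{lmm}
Consider a family of witnesses whose functions $f$ have a common Lipschitz constant on $K$. Suppose that each finite convex combination of them is at most $B$ on some read-out. Then for every $B'>B$ there is one read-out on which all of them are at most $B'$.
\end{lem}
{\em Proof: }
Let $\nu_G$ be the probability measure on $K$ which gives the weight $(G_z,X_0)$ to the point $G_z/(G_z,X_0)$ for each $G_z\ne0$. A witness then equals $h-\int f\,d\nu_G$. The measures $\nu_G$ form a convex set, because a coin may decide between two read-outs. The weak closure of this set is compact. By the minimax theorem it contains a $\nu$ with $h-\int f\,d\nu\le B$ for the whole family. Weak convergence on $K$ is uniform on functions with a common Lipschitz constant, so any $\nu_G$ close enough to $\nu$ will do.
\qed

The read-outs constructed below visit the channels in the order $1,\dots,n$. Let $z_\mu$ be the record after channel $\mu$, including the coin tosses, and let $G(z_\mu)$ be its observable. Expectations $\E$ refer to the state $X_0$, and $\E_\mu$ is the conditional expectation given $z_{\mu-1}$. Records of probability zero have vanishing observables and are dropped. Put
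\[ y_\mu=G(z_\mu)/(G(z_\mu),X_0)\in K,\qquad y_0=I . \]
Homogeneity and separability give
\begin{equation}\label{mart}
\sum_zf(G_z)=\E f(y_n),\qquad \E[y_n|z_\mu]=y_\mu .
\end{equation}

\noindent{\em Proof of theorem \ref{tsum}: }
For (c), use proposition~\ref{pex} with $\lfloor D/2\rfloor$ channels and add trivial ones. The sum of the bounds (\ref{lower}) is $D/8$ for even $D$, and $(D^2-1)/(8D)\ge D/9$ for odd $D\ge3$.

Parts (a) and (b) are proved together. In (a) let ${\cal T}=\{X_0\}$. In (b) let ${\cal T}=\cal S$ and take the centroid as $X_0$.

\medskip\noindent{\em Step 1: Duality.}
A {\em probe} $j$ of channel $\mu$ consists of a reading $a$ and of vectors $W_k$, one per outcome, such that $0\le W_k\le X$ for a common $X\in\cal T$. For fixed $a$ the probes form a compact convex set. Put
\[ h_j=\sum_k(F^a_k,W_k),\qquad f_j(y)=\max_k(y,W_k). \]
Interchanging $\min_q$ with the maximum over the $W_k$ in eqs.~(\ref{tau}) and (\ref{delta}) shows that the error of channel $\mu$ equals $\sup_j[h_j-\sum_zf_j(G_z)]$. The sum of the errors is thus the supremum of a family of witnesses, one for each choice of one probe per channel. The $W_k$ are uniformly bounded, so lemma~\ref{lmm} applies.

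A convex combination of these witnesses is determined by finitely supported distributions $p^\mu$ on the probes of each channel. Let $h_\mu$ and $f_\mu$ be the corresponding averages of $h_j$ and $f_j$. It suffices to find a read-out for which
\begin{equation}\label{gap}
\Omega=\sum_\mu\Big[h_\mu-\sum_zf_\mu(G_z)\Big]
\end{equation}
is at most a constant $B$ lying strictly below the claimed bound.

\medskip\noindent{\em Step 2: Random readings.}
For each channel draw a probe $j_\mu$ from $p^\mu$, independently of the past, and make its reading. Let $W_\mu$ be the vector which the probe assigns to the outcome obtained. Define
\[ \bar W_\mu=\E[W_\mu|z_{\mu-1},j_\mu],\qquad \xi_\mu=W_\mu-\bar W_\mu,\qquad
g_\mu(y)=f_\mu(y)-(y,\E_\mu W_\mu). \]
Then $h_\mu=\E(y_n,W_\mu)$. By [S], the mere choice of a probe tells nothing about the object: $\E[y_n|z_{\mu-1},j_\mu]=y_{\mu-1}$. Therefore
\[ \E(y_n,\bar W_\mu)=\E(y_{\mu-1},\bar W_\mu)=\E(y_{\mu-1},\E_\mu W_\mu)=\E(y_n,\E_\mu W_\mu). \]
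Together with eq.~(\ref{mart}) this gives
\begin{equation}\label{offset}
\Omega=\E\,L_n(y_n),\qquad L_t(y)=\sum_{\mu\le t}\big[(y,\xi_\mu)-g_\mu(y)\big].
\end{equation}
The fluctuation $\xi_\mu$ is tied to the drift $g_\mu$. Indeed, the functions
\[ u_\mu(y)=f_{j_\mu}(y)-(y,\bar W_\mu),\qquad v_\mu(y)=f_{j_\mu}(y)-(y,W_\mu) \]
are nonnegative, because $f_j$ is a maximum over the outcomes, and they satisfy
\begin{equation}\label{uv}
(y,\xi_\mu)=u_\mu(y)-v_\mu(y),\qquad \E_\mu u_\mu(y)=\E_\mu v_\mu(y)=g_\mu(y).
\end{equation}

\medskip\noindent{\em Step 3: The drift dominates the fluctuation.}
Put $\alpha=0.48$, so that $e^\alpha-e^{-\alpha}<1$. Let $\theta$ be an auxiliary random vector in $V^*$, of mean zero, such that
\begin{equation}\label{shift}
e^{-\alpha}\,{\rm law}(\theta)\le{\rm law}(\theta+\xi)\le e^{\alpha}\,{\rm law}(\theta)
\end{equation}
for every possible value $\xi$ of the $\xi_\mu$. It is constructed in step 4. For a continuous function $L$ on $K$ define
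\[ \Phi(L)=\E_\theta\max_{y\in K}\big[L(y)+(y,\theta)\big]\ \ge\ \max_KL . \]

Fix $z_{\mu-1}$, which fixes $L'=L_{\mu-1}-g_\mu$. Let $y(\theta)$ be a measurably chosen maximizer of $L'(y)+(y,\theta)$. Inserting it in the definition of $\Phi(L_{\mu-1})$ gives
\begin{equation}\label{gain}
\Phi(L_{\mu-1})\ge\Phi(L')+\E_\theta\,g_\mu(y(\theta)).
\end{equation}
On the other hand $L_\mu(y)=L'(y)+(y,\xi_\mu)$, so the maximum in $\Phi(L_\mu)$ is attained at $y(\theta+\xi_\mu)$. Inserting this point in the definition of $\Phi(L')$, and using eqs.~(\ref{uv}) and (\ref{shift}) with $u_\mu,v_\mu\ge0$, one finds
\begin{align*}
\Phi(L_\mu)-\Phi(L')&\le\E_\theta\,(u_\mu-v_\mu)(y(\theta+\xi_\mu))\\
&\le\E_\theta\,(e^\alpha u_\mu-e^{-\alpha}v_\mu)(y(\theta)).
\end{align*}
The function $y(\cdot)$ depends only on $z_{\mu-1}$. By eq.~(\ref{uv}), the conditional mean $\E_\mu$ of the last line is therefore $(e^\alpha-e^{-\alpha})\E_\theta\,g_\mu(y(\theta))$. Comparison with eq.~(\ref{gain}) gives $\E_\mu\Phi(L_\mu)\le\Phi(L_{\mu-1})$. Hence
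\begin{equation}\label{final}
\Omega\le\E\,\Phi(L_n)\le\Phi(0)=\E_\theta\max_{y\in K}(y,\theta).
\end{equation}

\medskip\noindent{\em Step 4: Choice of $\theta$.}
In case (a) use the norm $\|W\|=\max_{y\in K}|(y,W)|$. Both $W_\mu$ and $\bar W_\mu$ lie between $0$ and $X_0$, so $\|\xi_\mu\|\le1$. A density proportional to $e^{-\alpha\|\theta\|}$ therefore obeys eq.~(\ref{shift}). In $N$ dimensions it has $\E_\theta\|\theta\|=N/\alpha$, and one can take $B=N/\alpha<3N$.

In case (b) let $\theta=\theta_1-\theta_2$, where $\theta_1,\theta_2$ are independent. Each has a density $\rho(\theta)$ which is proportional to $e^{-\alpha(I,\theta)/2}$ on the cone $\theta\ge0$ and vanishes elsewhere. If $W\ge0$ and $(I,W)\le1$, then $\rho(\theta-W)\le e^{\alpha/2}\rho(\theta)$ everywhere. Since
\[ \theta+\xi_\mu=(\theta_1+W_\mu)-(\theta_2+\bar W_\mu), \]
the upper bound in eq.~(\ref{shift}) follows. It holds for $-\xi_\mu$ as well, and translating that inequality by $\xi_\mu$ gives the lower bound.

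In polar coordinates $\theta_1=\varrho U$, with $U$ uniform on $\cal S$ and with $\varrho$ independent of $U$ and of mean $2N/\alpha$. As $(y,\theta_2)\ge0$ on $K$, eqs.~(\ref{final}) and (\ref{kappa}) allow $B=2\kappa N/\alpha<5\kappa N$.
\qed

This is the central result. The bounds do not grow with $n$, and the mean error per channel falls as $1/n$. At most $5\kappa N/\epsilon$ channels have any reading which the record fails to reproduce within $\epsilon$ in all states. By (c), eq.~(\ref{suma}) is optimal up to a constant. Eq.~(\ref{sumb}) is optimal up to a constant in the class of centrally symmetric state spaces, and up to the factor (\ref{kbound}) in general.

Verification by two independent observers is now obtained for all events at once, and for imperfect records.

\begin{cor}[Objective events]\label{cobj}
Divide the channels into two groups. Each group has one read-out with the following property. Let $\pi=(X_1,X_2)$ be any pair which is discriminated with error $\eta$ by at least $r$ channels of each group. Then the two records determine values $e_\pi$ and $e'_\pi$, each of which discriminates $\pi$ with error
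\[ \eta'=\eta+10\kappa N/r . \]
These values disagree with probability at most $2\eta'$ in every state $X\le X_1+X_2$.
\end{cor}
{\em Proof: }
Apply theorem~\ref{tsum}(b) to each group. One of the $r$ channels has $\delta_\mu\le5\kappa N/r$. So the laws of the record in $X_1$ and $X_2$ have total variation distance at least $1-\eta'$. Let the value be $1$ if the record is more probable in $X_1$ than in $X_2$, and $0$ otherwise. If the two values disagree, one of them is wrong. The observable $A$ of a disagreement thus obeys $(A,X_1+X_2)\le2\eta'$.
\qed

In quantum theory the condition $X\le X_1+X_2$ covers all superpositions of two orthogonal pure states.

\section{State Reduction without Discrimination.}
Theorem~\ref{tsum} simulates each reading by a rule of its own. State reduction asks for more, namely that the record determine a {\em state} of the channel. This requires the linearity in the readings postulated in ref.~\cite{Sim}:

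\medskip\noindent
{[L]} Channel $\mu$ has a compact convex state set ${\cal S}^\mu$ of any dimension. Let $V^\mu$ be the space of continuous affine functions on it, with unit $I^\mu$. Every $0\le A\le I^\mu$ defines a reading $(A,I^\mu-A)$. The observable of the coincidence of $A^1,\dots,A^n$ extends to a multilinear function of these arguments.

\medskip\noindent
Channel $\mu$ alone is then described by a positive linear map $\Lambda_\mu:V^\mu\to V$. It is {\em reduced} with respect to $G$ if $\Lambda_\mu$ has the form
\begin{equation}\label{mp}
\Lambda'(A)=\sum_z(A,Y_z)\,G_z,\qquad Y_z\in{\cal S}^\mu .
\end{equation}
The channel is then in the state $Y_z$ with probability $(G_z,X)$, and it depends on $X$ in no other way. The deviation from this form is measured by
\begin{equation}\label{Delta}
\Delta_\mu(G)=\min_{(Y_z)}\,\sup_H\,\tr[(\Lambda_\mu-\Lambda')H] .
\end{equation}
Here the trace is taken on $V$, and $H:V\to V^\mu$ runs over the linear maps with $0\le H(y)\le I^\mu$ for $y\in K$.

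If $X\le tX_0$, the choice $H(y)=(y,X)A/t$ shows that eq.~(\ref{mp}) reproduces the probability of every reading $A$ in the state $X$ to within $t\Delta_\mu$. General maps $H$ also cover correlations with an auxiliary system; see section 8.

\begin{thm}[State reduction]\label{tred}
For any measurement obeying {\rm[L]}, any reference state and $0<\epsilon<1$, there is a read-out $G$ with
\begin{equation}\label{sumred}
\sum_{\mu=1}^n\max\{\Delta_\mu(G)-\epsilon,0\}\le N^2\Big(1+\tfrac12\ln\frac1\epsilon\Big).
\end{equation}
\end{thm}
{\em Proof: }
The Kiefer--Wolfowitz theorem \cite{KW} will be used twice. It states that a compact set spanning $\mathbb R^r$ contains finitely many points $b_i$, with probabilities $p_i$, such that $M=\sum_ip_ib_ib_i^T$ is invertible and $b^TM^{-1}b\le r$ throughout the set.

\medskip\noindent{\em Step 1: Duality.}
Put $f_H(y)=\max_{Y\in{\cal S}^\mu}(H(y),Y)$. Since $\tr[\Lambda'H]=\sum_z(H(G_z),Y_z)$, the minimax theorem shows that the left side of eq.~(\ref{sumred}) is the supremum of the witnesses
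\[ \Omega=\sum_\mu\Big[\tr[\Lambda_\mu H_\mu]-\epsilon w_\mu-\sum_zf_{H_\mu}(G_z)\Big], \]
where $0\le w_\mu\le1$ and $0\le H_\mu(y)\le w_\mu I^\mu$ on $K$. The $f_H$ have a common Lipschitz constant and are convex in $H$. A convex combination of these witnesses is therefore at most the witness with averaged $w_\mu$ and $H_\mu$. By lemma~\ref{lmm} it suffices to treat one choice of the $(w_\mu,H_\mu)$. Channels with $w_\mu=0$ are omitted.

\medskip\noindent{\em Step 2: Adapted readings.}
Given $z_{\mu-1}$, let $\Lambda(A)$ be the observable of the coincidence of this record with $A\in V^\mu$, divided by the probability of the record. Then $\E\Lambda=\Lambda_\mu$ by [S], and $\sigma(A)=(\Lambda(A),X_0)$ is a positive normalized functional. Drop the index $\mu$ on $H$, $w$ and the new symbols, and define $\ell\in V^*$ by $(y,\ell)=\sigma(H(y))$. For $y\in K$ put
\[ R(y)=f_H(y)I^\mu-H(y),\qquad g(y)=\sigma(R(y)),\qquad \hat g(y)=g(y)+\epsilon w . \]
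Then $0\le R(y)\le wI^\mu$ and $g(y)=f_H(y)-(y,\ell)\in[0,w]$. The map
\[ T(y)=(y,\ell)I^\mu-H(y)=R(y)-g(y)I^\mu \]
is linear in $y$, so its range has dimension at most $N$. If $T=0$, make the trivial reading and put $\xi=0$.

Otherwise apply the Kiefer--Wolfowitz theorem, in this range, to the vectors $T(y)/\sqrt{\hat g(y)}$ with $y\in K$. It gives probabilities $p_i$ and vectors $b_i=T(x_i)/\sqrt{\hat g(x_i)}$ with $x_i\in K$. The linear functionals $c_i(y)=b_i^TM^{-1}T(y)$ satisfy
\begin{equation}\label{design}
T(y)=\sum_ip_ic_i(y)\,b_i,\qquad \sum_ip_ic_i(y)^2\le N\hat g(y)\quad(y\in K).
\end{equation}
Choose $i$ with probability $p_i$ and make the reading
\[ A_{i1}=R(x_i)/w,\qquad A_{i0}=I^\mu-A_{i1} . \]
For the outcome $k\in\{0,1\}$ let
\[ \xi=\xi_{ik}=\frac{g(x_i)-wk}{\sqrt{\hat g(x_i)}}\;c_i\in V^* . \]
The outcome $k=1$ has conditional probability $g(x_i)/w$. So $\E_\mu\xi=0$, and by eq.~(\ref{design}) the quadratic form $\Sigma(y)=\E_\mu(y,\xi)^2$ obeys, on $K$,
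\begin{equation}\label{var}
\Sigma(y)=\sum_ip_ic_i(y)^2\,\frac{g(x_i)(w-g(x_i))}{\hat g(x_i)}\le Nw\,\hat g(y)\le2Nw .
\end{equation}

Moreover $\sum_k(wk-g(x_i))A_{ik}=T(x_i)$. The first part of eq.~(\ref{design}) therefore gives
\[ H(y)=\sum_{i,k}p_i\,(y,\ell+\xi_{ik})\,A_{ik} , \]
and hence $\tr[\Lambda H]=\E_\mu(y_\mu,\ell+\xi)$. Restoring the index $\mu$ and using eq.~(\ref{mart}), one obtains
\[ \Omega=\E\sum_\mu\big[(y_n,\xi_\mu)-\hat g_\mu(y_n)\big]. \]
By eq.~(\ref{var}) and $w_\mu\le1$ one has $\hat g_\mu\ge\Sigma_\mu/(2N)+\epsilon w_\mu/2$. With $S_t=\sum_{\mu\le t}\xi_\mu$ and $\omega=N^{-2}\sum_\mu w_\mu$ it follows that
\begin{equation}\label{quad}
\Omega\le\E\max_{y\in K}\Big[(y,S_n)-\frac1{2N}\sum_\mu\Sigma_\mu(y)\Big]-\frac{N^2}2\epsilon\omega .
\end{equation}

\medskip\noindent{\em Step 3: A determinant estimate.}
The remaining argument is of a kind familiar from stochastic regression \cite{LW}. Apply the Kiefer--Wolfowitz theorem to $K$, and choose coordinates in which its matrix $M$ is the unit matrix $\mathbf 1$. Then $|y|^2\le N$ on $K$, and $\tr\Sigma_\mu\le\max_K\Sigma_\mu\le2Nw_\mu$. Put
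\[ Q_t=2N^2\,\mathbf 1+\sum_{\mu\le t}\Sigma_\mu . \]
Completing the square bounds the maximum in eq.~(\ref{quad}) by $N^2+\frac N2S_n^TQ_n^{-1}S_n$.

The matrix $Q_t$ is determined by $z_{t-1}$, and $Q_t\ge Q_{t-1}$. Therefore
\begin{align*}
\E_t\,S_t^TQ_t^{-1}S_t&=S_{t-1}^TQ_t^{-1}S_{t-1}+\tr[\mathbf 1-Q_t^{-1}Q_{t-1}]\\
&\le S_{t-1}^TQ_{t-1}^{-1}S_{t-1}+\ln\det Q_t-\ln\det Q_{t-1},
\end{align*}
where $1-x\le-\ln x$ was applied to the eigenvalues of $Q_t^{-1}Q_{t-1}$. Summing over $t$ and bounding the determinant by the trace gives $\E\,S_n^TQ_n^{-1}S_n\le N\ln(1+\omega)$. Thus
\[ \Omega\le N^2+\frac{N^2}2\big[\ln(1+\omega)-\epsilon\omega\big]
\le N^2+\frac{N^2}2\Big[\ln\frac1\epsilon-1+\epsilon\Big]. \]
This lies strictly below the right side of eq.~(\ref{sumred}), as lemma~\ref{lmm} requires.
\qed

Two consequences are immediate. Applying the theorem with $\epsilon/2$ gives a read-out for which
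\begin{equation}\label{count}
\#\{\mu:\Delta_\mu>\epsilon\}\le\frac{N^2}\epsilon\Big(2+\ln\frac2\epsilon\Big).
\end{equation}
Applying it with $\epsilon=1/n$, $n\ge2$, gives one for which
\begin{equation}\label{mean}
\frac1n\sum_\mu\Delta_\mu\le\frac{1+N^2(1+\frac12\ln n)}n .
\end{equation}

\section{Further Consequences and Discussion.}
Consider first a quantum object with $d$ levels, quantum channels of any finite dimension, and $X_0$ maximally mixed. Let $\chi$ be a state of the object and an auxiliary system. Let $A$ be an observable of a channel together with that system. Put
\[ \chi_y={\rm Tr}_{\rm obj}[(y\otimes1)\chi],\qquad H(y)={\rm Tr}_{\rm aux}[(1\otimes\chi_y)A] . \]
Then $\tr[\Lambda_\mu H]$ is the probability of $A$. Since every state obeys $X\le dX_0$, the map $H/d$ is admissible in eq.~(\ref{Delta}). So $2d\Delta_\mu$ bounds the diamond distance from the reduced form. By eq.~(\ref{count}) this distance exceeds $\epsilon$ for at most
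\[ \frac{2d^5}\epsilon\Big(2+\ln\frac{4d}\epsilon\Big) \]
channels. The corresponding number in ref.~\cite{QR}, for outputs of unrestricted dimension, is $\min\{2d^6,32d^5\}\,\epsilon^{-2}\ln d$.

The power $1/\epsilon$ cannot be improved. Send a qubit to one of $n$ channels chosen at random, and an orthogonal flag state to the others. Let $\chi$ be maximally entangled, and let $A$ be the projector onto $\chi$ plus one half on the flag. This observable has probability $\frac12+\frac1{2n}$, against at most $\frac12$ for any reduced channel. Hence $\Delta_\mu\ge1/(2n)$ for all $\mu$.

Theorem~\ref{tred} can also be read as a statement about states of a composite $AB_1\cdots B_n$ in the maximal tensor product. Take the cone of $A$ as the positive cone of $V$, the marginal on $A$ as $I$, and the normalization functional as $X_0$. If the marginal is on the boundary, restrict first to the face which it generates. Then eq.~(\ref{mp}) describes a separable state of $AB_\mu$, and $2\Delta_\mu$ bounds the distance to it in base norm. Eq.~(\ref{mean}) thus replaces the error $c(A,B)/\sqrt n$ of the unconstrained de Finetti theorem of ref.~\cite{Zei} by $O(N^2\ln n/n)$. No symmetry is needed for this mean error, the constant does not depend on the $B_\mu$, and one ensemble on $A$ serves for all of them.

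The dependence on the dimension separates quantum theory from general theories. For quantum systems, ref.~\cite{QR} bounds the number of channels with $\delta^0_\mu>\epsilon$ by $O(\epsilon^{-2}\ln d)$. At fixed accuracy and large $d$ this is better than the $3d^2/\epsilon$ given by eq.~(\ref{suma}). Proposition~\ref{pex} shows that separability alone cannot give a logarithmic bound, since $\lfloor D/2\rfloor$ channels may all have $\delta^0_\mu\ge\frac14$.

The limits of the results should be noted. Theorems~\ref{tsum} and \ref{tred} concern the statistics of each channel separately. A channel may be a block of a fixed partition of the environment, but all small subsets are not treated simultaneously, as they are in ref.~\cite{QR} for quantum systems. It is not shown that the factor $\kappa$ in eq.~(\ref{sumb}) is necessary. The same applies to the logarithm and to the power $N^2$ in eq.~(\ref{sumred}).

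\section{Conclusions.}
Mutual non-disturbance of the readings and a finite-dimensional state space of the object suffice to make almost all channels of a measurement reports of one classical record. Discrimination need not be assumed. Relative to a reference state, the total deviation is at most of the order of the dimension $D$, and this order is attained (theorem~\ref{tsum}). For channels with linear readings the record also fixes their states, up to a mean error of order $D^2\ln n/n$ (theorem~\ref{tred}). Where discrimination is present, two channels make one event objective, as Simonius showed. The redundancy which guarantees simultaneous values for all events is exactly $D$ (theorem~\ref{tjoint} and proposition~\ref{pex}).

\end{document}
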